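# Hopf automorphisms and the quantum Brauer group: kernel and image in an arbitrary braided category

Claude

*Autonomous unpublished manuscript*

**Abstract.** Femić constructed an exact sequence relating the automorphism group of a Hopf algebra $B\in{}^H_H\mathcal{YD}$ to its quantum Brauer group, assuming that $B$ braids symmetrically with every object. This assumption forces $B$ to be an ordinary Hopf algebra, and the sequence is false without it. We prove the correct sequence, with no symmetry assumption, in any braided monoidal category whose tensor product preserves coequalizers. The missing term is the Picard group of the category. We also continue the sequence one step to the right, which determines the image of the automorphism group and gives a complete invariant of its cosets.

## 1. Introduction

### Known results

Let $H$ be a faithfully projective Hopf algebra over a commutative ring $R$. Caenepeel, Van Oystaeyen and Zhang [CVZ] constructed a homomorphism from $\operatorname{Aut}(H)$ to the quantum Brauer group. Van Oystaeyen and Zhang [VZ2] proved exactness of
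$$1\to G(D(H)^*)\to G(D(H))\to \operatorname{Aut}(H)\to \operatorname{BQ}(R;H).\tag{1}$$
This extends the embedding theorems of Deegan [D] and Caenepeel (see [C]) for commutative, cocommutative $H$.

Femić [F, Theorem 5.1] obtained the analogue of (1) for a finite-dimensional Hopf algebra $B$ in $\mathcal C={}^H_H\mathcal{YD}$, under the hypothesis
$$c_{M,B}\,c_{B,M}=\mathrm{id}\quad\text{for all }M\in\mathcal C.\tag{S}$$

Two other lines of work are relevant.

* Let $H$ be an ordinary Hopf algebra over a field, with bijective antipode. Panaite and Van Oystaeyen [PV] showed that the endomorphism algebra of a finite-dimensional twisted Yetter–Drinfeld module is Azumaya and quasi-elementary. The classes of these algebras form a subgroup $\operatorname{BA}(k,H)$.
* For finite tensor categories over an algebraically closed field, the Rosenberg–Zelinsky sequence computes the kernel of the map from tensor autoequivalences to the Brauer–Picard group. It is due to Galindo and Plavnik [GP] for fusion categories and to Shimizu [S, Theorem 5.4] in general. For finite-dimensional complex $H$, Lentner and Priel [LP, §3.2] state that the subgroups induced from $H$-modules and from $H^*$-modules intersect in the outer Hopf automorphism group.

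### The main theorem

Throughout, $(\mathcal C,\otimes,I,c)$ is a braided monoidal category with coequalizers, and $\otimes$ preserves them in each variable. We fix a Hopf algebra $B\in\mathcal C$ with invertible antipode. Put $\mathcal Y={}^B_B\mathcal{YD}(\mathcal C)$ and $\operatorname{BQ}(\mathcal C;B)=\operatorname{Br}(\mathcal Y)$.

Let $G(B)$ be the group of coalgebra maps $I\to B$, and $\operatorname{Ch}(B)$ the group of algebra maps $B\to I$. Write $\operatorname{Pic}$ for the group of isomorphism classes of invertible objects. Elements $g\in G(B)$, $\chi\in\operatorname{Ch}(B)$ and $L\in\operatorname{Pic}(\mathcal C)$ define Hopf automorphisms of $B$ by
$$\operatorname{ad}_g(b)=gbg^{-1},\qquad \operatorname{co}_\chi(b)=\chi^{-1}(b_1)\,b_2\,\chi(b_3),\qquad \omega_L\otimes 1_L=c_{L,B}\,c_{B,L}.$$

For $\alpha\in\operatorname{Aut}(B)$, let $\mathcal Y(\mathrm{id},\alpha)$ be the category of $\alpha$-twisted Yetter–Drinfeld modules, defined in §3. Let $\operatorname{Aut}^f(B)$ be the set of $\alpha$ for which this category contains a faithfully projective object. For an object $M$ with a dual, write $E(M)=M\otimes M^\vee$ for its endomorphism algebra.

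Let $\operatorname{Mor}(\mathcal M)$ denote the Morita classes of algebras in $\mathcal M$. A class $x\in\operatorname{BQ}(\mathcal C;B)$ has a Morita class $\rho_{\rm mod}(x)$ as a $B$-module algebra and a Morita class $\rho_{\rm com}(x)$ as a $B$-comodule algebra. Put
$$\rho(x)=\big(\rho_{\rm mod}(x),\rho_{\rm com}(x^{-1})\big)\in \operatorname{Mor}({}_B\mathcal C)\times\operatorname{Mor}({}^B\mathcal C).$$

**Theorem.**

**(a)** The set $\operatorname{Aut}^f(B)$ is a subgroup of $\operatorname{Aut}(B)$, and it equals $\operatorname{Aut}(B)$ if $B$ has a dual. The formula $\Pi(\alpha)=[E(M)]$, for any faithfully projective $M\in\mathcal Y(\mathrm{id},\alpha)$, defines a homomorphism $\operatorname{Aut}^f(B)\to\operatorname{BQ}(\mathcal C;B)$. Moreover
$$\Pi(\alpha)[A]\Pi(\alpha)^{-1}=[{}^\alpha A],$$
where ${}^\alpha A$ is $A$ with its action twisted by $\alpha^{-1}$ and its coaction twisted by $\alpha$.

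**(b)** With $\Theta(L,g,\chi)=\omega_L\operatorname{ad}_g\operatorname{co}_\chi$, there is an exact sequence of groups
$$1\to\operatorname{Pic}(\mathcal Y)\to\operatorname{Pic}(\mathcal C)\times G(B)\times\operatorname{Ch}(B)\xrightarrow{\ \Theta\ }\operatorname{Aut}^f(B)\xrightarrow{\ \Pi\ }\operatorname{BQ}(\mathcal C;B).$$

**(c)** The sequence continues exactly with $\rho$, in the strong sense that
$$\rho(x)=\rho(y)\iff xy^{-1}\in\operatorname{Im}\Pi .$$
For an Azumaya algebra $A$ in $\mathcal Y$, the following are equivalent:

1. $[A]\in\operatorname{Im}\Pi$.
2. $A$ is Morita trivial in ${}_B\mathcal C$ and in ${}^B\mathcal C$.
3. $A$ is *quasi-elementary*: $A\cong E(M)$ for a faithfully projective $M$ carrying an action and a coaction, with no compatibility assumed.
4. $A\cong E(M)$ for a faithfully projective $M\in\mathcal Y(\mathrm{id},\alpha)$ and some $\alpha\in\operatorname{Aut}(B)$.

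### What is new

Parts (a) and (b) remove the symmetry hypotheses from [F, Theorem 5.1 and Corollary 4.8]. They require no linearity or finiteness of $\mathcal C$. By Proposition 7.1, hypothesis (S) excludes every $B$ with a nontrivial $H$-action or $H$-coaction. Our theorem covers every finite-dimensional $B$, over $H$ of any dimension. When $H$ is finite-dimensional, the kernel can also be extracted from (1) applied to $B\rtimes H$. When $H$ is infinite-dimensional, neither (1) nor [S] applies.

Part (c) has no counterpart in (1) or in [F]. For ordinary Hopf algebras it proves the converse of the result of [PV], and with (b) it computes $\operatorname{BA}(k,H)$. It also establishes an analogue of the intersection statement of [LP] over any base and in any dimension. We do not determine the image of $\rho$.

The use of twisted Yetter–Drinfeld modules comes from [CVZ, PS, PV]. The automorphisms $\omega_L$ occur in the braided Radford formula of [BKLT].

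## 2. Preliminaries

We take $\mathcal C$ strict and write $XY$ for the tensor product of *objects*. Juxtaposition of morphisms means composition. The structure maps of $B$ are $\nabla,\eta,\Delta,\varepsilon,S$. Actions $\mu$ and coactions $\delta$ are on the left. "Linear" and "colinear" refer to $B$.

### 2.1. Modules and comodules

Let $\mathcal T$ be the category of objects with an action and a coaction, subject to no compatibility. Its morphisms are the maps that are both linear and colinear.

The categories ${}_B\mathcal C$, ${}^B\mathcal C$ and $\mathcal T$ are monoidal under the diagonal structures. Their coequalizers are computed in $\mathcal C$. Since $S$ is invertible, left duals in $\mathcal C$ lift to each of them.

For a bialgebra endomorphism $\gamma$ of $B$, let $\gamma^*$ replace $\mu$ by $\mu(\gamma\otimes1)$, and let $\gamma_*$ replace $\delta$ by $(\gamma\otimes1)\delta$. Both are strict monoidal functors.

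For a comodule $V$ and a module $X$, define a morphism of $\mathcal C$ by
$$\sigma_{V,X}=(\mu_X\otimes1)(1\otimes c_{V,X})(\delta_V\otimes1):VX\to XV.$$
We use the following standard properties; see [B] and [HS, §3.4].

* It is invertible, with inverse $(1\otimes\mu_X)\big(c_{V,B}^{-1}(S^{-1}\otimes1)\delta_V\otimes1\big)c_{V,X}^{-1}$.
* It is natural for colinear maps in $V$ and linear maps in $X$.
* It equals $c_{V,X}$ if $X$ is a trivial module or $V$ is a trivial comodule.
* It satisfies $\sigma_{\gamma_*V,X}=\sigma_{V,\gamma^*X}$.
* It is multiplicative in both variables:
$$\sigma_{V,XY}=(1\otimes\sigma_{V,Y})(\sigma_{V,X}\otimes1),\qquad \sigma_{VW,X}=(\sigma_{V,X}\otimes1)(1\otimes\sigma_{W,X}).\tag{2}$$

### 2.2. Morita theory

Let $P$ have a left dual $P^\vee$, with evaluation $\mathrm{ev}:P^\vee P\to I$. Then $E(P)=PP^\vee$ is an algebra with product $1\otimes\mathrm{ev}\otimes1$. The object $P$ is *faithfully projective* if $\mathrm{ev}$ induces an isomorphism $P^\vee\otimes_{E(P)}P\cong I$. In all our categories this depends only on the underlying object of $\mathcal C$.

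**Lemma 2.1.** Faithfully projective objects are closed under tensor products and duals. Invertible objects are faithfully projective, and so is $B$ if it has a dual.

*Proof.* Put $t=\mathrm{ev}$. The definition says that every morphism $h$ out of $P^\vee P$ with $t\otimes h=h\otimes t$ factors uniquely through $t$.

We claim that this holds whenever $t$ is a finite composite of coequalizers. Write $t=t'q$, with $q$ the coequalizer of $u$ and $v$. Then
$$hu\otimes t=tu\otimes h=tv\otimes h=hv\otimes t.$$
Since $1\otimes t$ is epic, $hu=hv$, so $h=h'q$. Since $q\otimes q$ is epic, $t'\otimes h'=h'\otimes t'$. The claim follows by induction.

Now $\mathrm{ev}_{PQ}=\mathrm{ev}_Q(1\otimes\mathrm{ev}_P\otimes1)$, and $\mathrm{ev}_P\,c_{P,P^\vee}$ is an evaluation for $P^\vee$ in $\mathcal C$. The evaluation of an invertible object is an isomorphism. Finally, $\mathrm{ev}_B$ is split epic because $\varepsilon\eta=1$. ∎

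Two algebras are Morita equivalent if there is an invertible bimodule between them. We use the Morita theorems in a monoidal category [P, VZ1] in the following form. Here $P$ and $Q$ are faithfully projective.

* **(M1)** The functor $X\mapsto PX$ is an equivalence onto left $E(P)$-modules. The functor $X\mapsto PXP^\vee$ is an equivalence onto $E(P)$-bimodules, with inverse $Z\mapsto P^\vee\otimes_{E(P)}Z\otimes_{E(P)}P$.
* **(M2)** An algebra is Morita equivalent to $I$ exactly when it is isomorphic to some $E(P)$. For any algebra $D$, the algebra $PDP^\vee$ is Morita equivalent to $D$. Its product is given by $\mathrm{ev}$ followed by $\nabla_D$.
* **(M3)** If $E(P)\cong E(Q)=:E$ as algebras, then $L=P^\vee\otimes_EQ$ is invertible, and $Q\cong PL$ as $E$-modules.

### 2.3. The Brauer group

The category $\mathcal Y$ is braided by $\sigma$ [B]. For algebras $A,D\in\mathcal Y$, the algebra $A\#D$ is $AD$ with product $(\nabla_A\otimes\nabla_D)(1\otimes\sigma_{D,A}\otimes1)$.

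For $V,X\in\mathcal T$, put
$$\tau^+_{V,X}=\sigma_{V,X},\qquad \tau^-_{V,X}=\sigma_{X,V}^{-1}.$$
Define functors $F^\pm:\mathcal Y\to{}_A\mathcal Y_A$ by $F^\pm(V)=AV$, with left action $\nabla_A\otimes1$ and right action $(\nabla_A\otimes1)(1\otimes\tau^\pm_{V,A})$.

The algebra $A$ is *Azumaya* if both $F^\pm$ are equivalences. This is the definition of [VZ1] and [F, §2.2], with modules over the two enveloping algebras written as bimodules. Two Azumaya algebras are equivalent if $A\#E(P)\cong A'\#E(Q)$ for some faithfully projective $P,Q\in\mathcal Y$. The classes form the group $\operatorname{BQ}(\mathcal C;B)$ under $\#$.

The paper [F] uses the reverse braiding on $\mathcal Y$. This gives the opposite group, and accounts for the inverse in its formula for $\Pi$.

## 3. Twisted Yetter–Drinfeld modules

Let $\alpha,\beta$ be bialgebra endomorphisms of $B$, not necessarily invertible. For $M\in\mathcal T$, define $\ell,r:BM\to BM$ by
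$$\ell=(\nabla\otimes1)(1\otimes c_{M,B})(\delta\mu\otimes\alpha)(1\otimes c_{B,M})(\Delta\otimes1),$$
$$r=(\nabla\otimes\mu)(\beta\otimes c_{B,B}\otimes1)(\Delta\otimes\delta).$$
Let $\mathcal Y(\beta,\alpha)$ be the full subcategory of $\mathcal T$ on which $\ell=r$. For vector spaces the condition reads
$$(b_1v)_{-1}\alpha(b_2)\otimes(b_1v)_0=\beta(b_1)v_{-1}\otimes b_2v_0.$$
By definition, $\mathcal Y=\mathcal Y(\mathrm{id},\mathrm{id})$.

Passing to $\mathcal C^{\rm op}$ exchanges $\nabla$ with $\Delta$, $\mu$ with $\delta$, and $c_{X,Y}$ with $c_{Y,X}$. This leaves the formulas for $\ell$ and $r$ unchanged. We may therefore dualize any argument that does not use coequalizers.

**Lemma 3.1.** For $M\in\mathcal T$, the following are equivalent:

1. $M\in\mathcal Y(\beta,\alpha)$.
2. $\sigma_{M,X}:M(\alpha^*X)\to(\beta^*X)M$ is linear for every module $X$.
3. $\sigma_{V,M}:(\beta_*V)M\to M(\alpha_*V)$ is colinear for every comodule $V$.

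Here $\sigma$ is formed using the untwisted structures of $X$ and $V$.

*Proof.* For $f:BM\to BM$, put $f_X=(\mu_X\otimes1)(1\otimes c_{M,X})(f\otimes1_X)$. By naturality of $c$,
$$\sigma_{M,X}\,\mu_{M(\alpha^*X)}=\big(\mu_X(1\otimes\mu_X)\otimes1\big)(1\otimes c_{M,BX})(\delta\mu\otimes\alpha\otimes1)(1\otimes c_{B,M}\otimes1)(\Delta\otimes1_{MX}),$$
$$\mu_{(\beta^*X)M}(1\otimes\sigma_{M,X})=\big(\mu_X(\beta\otimes\mu_X)\otimes\mu\big)(1\otimes c_{B,BX}\otimes1)(1_{BBB}\otimes c_{M,X})(\Delta\otimes\delta\otimes1).$$
By associativity of $\mu_X$, the right sides are $\ell_X$ and $r_X$. So condition 2 says that $\ell_X=r_X$ for all $X$.

For the regular module we have $f_B(1_{BM}\otimes\eta)=f$. Hence conditions 1 and 2 are equivalent. The equivalence of 1 and 3 is the dual statement. ∎

**Lemma 3.2.** Let $M\in\mathcal Y(\beta,\alpha)$, and let $\gamma$ be a bialgebra endomorphism.

1. If $N\in\mathcal Y(\alpha,\gamma)$, then $MN\in\mathcal Y(\beta,\gamma)$.
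2. We have $\gamma^*M\in\mathcal Y(\beta\gamma,\alpha\gamma)$ and $\gamma_*M\in\mathcal Y(\gamma\beta,\gamma\alpha)$.
3. If $q:M\to N$ is a coequalizer in $\mathcal T$, then $N\in\mathcal Y(\beta,\alpha)$.
4. If $M$ has a dual, then $M^\vee\in\mathcal Y(\alpha,\beta)$.

*Proof.* Part 1 follows from (2) and Lemma 3.1. For part 2, precompose or postcompose the equation $\ell=r$ with $\gamma\otimes1$. Part 3 holds because $\ell$ and $r$ are natural and $1_B\otimes q$ is epic.

For part 4, colinearity of $\mathrm{ev}$ and (2) give
$$(1\otimes\mathrm{ev})(\sigma_{M^\vee,X}\otimes1)(1\otimes\sigma_{M,X})=\mathrm{ev}\otimes1.$$
Hence $\sigma_{M^\vee,X}$ is the following composite of linear maps:
$$M^\vee(\beta^*X)\xrightarrow{\mathrm{coev}}M^\vee(\beta^*X)MM^\vee\xrightarrow{\sigma_{M,X}^{-1}}M^\vee M(\alpha^*X)M^\vee\xrightarrow{\mathrm{ev}}(\alpha^*X)M^\vee.$$
Apply Lemma 3.1. ∎

**Lemma 3.3.** The regular comodule $B$ admits an action making it an object of $\mathcal Y(\beta,\alpha)$. The regular module $B$ admits a coaction with the same property.

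*Proof.* Give $BB$ its braided tensor product algebra and coalgebra structures. The maps $p=\nabla(\beta\otimes1)$ and $q=\alpha\otimes\varepsilon$ are coalgebra maps $BB\to B$. In the convolution monoid $\operatorname{Hom}(BB,B)$, put
$$\mu=p*q^{-1}=\nabla(\nabla\otimes1)(\beta\otimes1\otimes S\alpha)(1\otimes c_{B,B})(\Delta\otimes1).$$
This is the usual braided adjoint action on the bimodule $B$, with left action through $\beta$ and right action through $\alpha$.

For $f:BB\to B$, put $f_1=f\otimes\eta$ and $f_2=\eta\otimes f$. The assignments $f\mapsto f_1$, $f\mapsto f_2$ and $f\mapsto\Delta f$ are homomorphisms into the convolution monoid $\operatorname{Hom}(BB,BB)$. Since $p$ and $q$ are coalgebra maps, $\Delta p=p_1*p_2$ and $\Delta q=q_1*q_2$.

With $\delta=\Delta$, the definitions read $\ell=(\Delta\mu)*q_1$ and $r=p_1*\mu_2$. Therefore
$$\ell=p_1*p_2*q_2^{-1}*q_1^{-1}*q_1=p_1*\mu_2=r.$$
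The second assertion is dual to the first. ∎

## 4. The homomorphism $\Pi$

**Proposition 4.1.** Let $\alpha$ be a bialgebra endomorphism, and let $M\in\mathcal Y(\mathrm{id},\alpha)$ be faithfully projective. Then $A=E(M)$ is an algebra in $\mathcal Y$, and the following hold.

1. For every algebra $D\in\mathcal Y$, there are isomorphisms of algebras in $\mathcal Y$
$$A\#D\cong M(\alpha_*D)M^\vee,\qquad D\#A\cong M(\alpha^*D)M^\vee.$$
2. The algebra $A$ is Azumaya if and only if $\alpha$ is invertible.

*Proof.* By Lemma 3.2, $M^\vee\in\mathcal Y(\alpha,\mathrm{id})$ and $A\in\mathcal Y$. For $V\in\mathcal Y$, put $V^+=\alpha_*V$ and $V^-=\alpha^*V$. Both lie in $\mathcal Y(\alpha,\alpha)$. Lemma 3.1 gives two isomorphisms in $\mathcal T$:

* The map $\sigma_{V,M^\vee}:V^+M^\vee\to M^\vee V$ is linear by condition 2 for $V$, and colinear by condition 3 for $M^\vee$.
* The map $\sigma_{M^\vee,V}:M^\vee V\to V^-M^\vee$ is linear by condition 2 for $M^\vee$, and colinear by condition 3 for $V$.

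Fix a sign and write $\tau=\tau^\pm$. We obtain a natural isomorphism in $\mathcal T$,
$$\theta_V=1_M\otimes\tau_{V,M^\vee}:MV^\pm M^\vee\to AV.$$
By (2) and naturality with respect to $\mathrm{ev}$,
$$\begin{aligned}(\nabla_A\otimes1)(1\otimes\tau_{V,A})(\theta_V\otimes1_A)&=(1_M\otimes\mathrm{ev}\otimes1_{M^\vee V})(1_M\otimes\tau_{V,M^\vee MM^\vee})\\&=\theta_V(1_{MV}\otimes\mathrm{ev}\otimes1_{M^\vee}).\end{aligned}\tag{3}$$

*Part 1.* Use (3), then (2), then naturality with respect to $\nabla_D$:
$$\begin{aligned}(\nabla_A\otimes\nabla_D)(1\otimes\tau_{D,A}\otimes1)(\theta_D\otimes\theta_D)&=(1_A\otimes\nabla_D)(\theta_D\otimes1_D)(1_{MD}\otimes\mathrm{ev}\otimes\tau_{D,M^\vee})\\&=(1_A\otimes\nabla_D)\,\theta_{DD}\,(1_{MD}\otimes\mathrm{ev}\otimes1_{DM^\vee})\\&=\theta_D(1\otimes\nabla_D\otimes1)(1_{MD}\otimes\mathrm{ev}\otimes1_{DM^\vee}).\end{aligned}$$
Units are preserved by naturality. So $\theta_D$ is an algebra isomorphism onto $AD$, with the product defined by $\tau$.

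For the sign $+$, this algebra is $A\#D$. For the sign $-$, it is the tensor product algebra for the reverse braiding, which $\sigma_{A,D}$ maps isomorphically onto $D\#A$.

*Part 2.* By (M1) in $\mathcal T$ and Lemma 3.2, the functor
$$\Xi:\mathcal Y(\alpha,\alpha)\to{}_A\mathcal Y_A,\qquad X\mapsto MXM^\vee,$$
is an equivalence. Indeed, for $Z\in{}_A\mathcal Y_A$, the object $M^\vee\otimes_AZ\otimes_AM$ is obtained by coequalizers from $M^\vee ZM\in\mathcal Y(\alpha,\alpha)$.

The map $\theta_V$ is a left $A$-module map by its form, and a right $A$-module map by (3). Thus $F^+\cong\Xi\alpha_*$ and $F^-\cong\Xi\alpha^*$. So $A$ is Azumaya exactly when both functors
$$\alpha_*,\ \alpha^*:\mathcal Y\to\mathcal Y(\alpha,\alpha)$$
are equivalences. If $\alpha$ is invertible, they are isomorphisms of categories by Lemma 3.2.

Conversely, suppose both are essentially surjective. Apply this to the two objects of $\mathcal Y(\alpha,\alpha)$ given by Lemma 3.3. We obtain a coaction $\delta'$ and an action $\mu'$ on $B$ with
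$$(\alpha\otimes1)\delta'=\Delta,\qquad \mu'(\alpha\otimes1)=\nabla.$$
Then $(1\otimes\varepsilon)\delta'$ is a right inverse of $\alpha$, and $\mu'(1\otimes\eta)$ is a left inverse. ∎

**Proof of Theorem (a).** Let $\alpha,\beta$ be automorphisms, and let $M\in\mathcal Y(\mathrm{id},\alpha)$ and $N\in\mathcal Y(\mathrm{id},\beta)$ be faithfully projective. By Lemmas 2.1 and 3.2, so are
$$M(\alpha_*N)\in\mathcal Y(\mathrm{id},\alpha\beta),\qquad M'=(\alpha^{-1})_*M^\vee\in\mathcal Y(\mathrm{id},\alpha^{-1}).$$
Also $I\in\mathcal Y$. Hence $\operatorname{Aut}^f(B)$ is a subgroup. If $B$ has a dual, it is all of $\operatorname{Aut}(B)$ by Lemmas 2.1 and 3.3.

By Proposition 4.1, the algebras $E(M)$ and $E(N)$ are Azumaya, and
$$E(M)\#E(N)\cong E\big(M(\alpha_*N)\big).\tag{4}$$
For any faithfully projective $M_1\in\mathcal Y(\mathrm{id},\alpha)$, the object $M_1(\alpha_*M')$ lies in $\mathcal Y$. So (4) gives $[E(M_1)]=[E(M')]^{-1}$, which is independent of $M_1$. Thus $\Pi$ is well defined, and it is multiplicative by (4).

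Finally, ${}^\alpha(-)=(\alpha^{-1})^*\alpha_*$ is a strict braided automorphism of $\mathcal Y$, so it preserves Azumaya algebras. Since $\alpha^*({}^\alpha A)=\alpha_*A$, Proposition 4.1 gives $E(M)\#A\cong{}^\alpha A\#E(M)$. ∎

## 5. The kernel

**Lemma 5.1.** We have $\Pi(\alpha)=1$ if and only if $\mathcal Y(\mathrm{id},\alpha)$ contains an object that is invertible in $\mathcal C$.

*Proof.* If $L$ is such an object, then $E(L)\cong I$, so $\Pi(\alpha)=1$.

Conversely, suppose $E(M)\#E(P)\cong E(Q)$, with $M\in\mathcal Y(\mathrm{id},\alpha)$ and $P,Q\in\mathcal Y$ all faithfully projective. Put $N=M(\alpha_*P)\in\mathcal Y(\mathrm{id},\alpha)$. By (4), $E(N)\cong E(Q)$. By (M3) in $\mathcal T$, the object $Q^\vee\otimes_{E(Q)}N$ is invertible. By Lemma 3.2, it lies in $\mathcal Y(\mathrm{id},\alpha)$. ∎

**Proof of Theorem (b).** We first check that $\Theta$ is a homomorphism to $\operatorname{Aut}(B)$.

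For invertible $L$, the functor $-\otimes L$ is an equivalence. So the equation $\omega_{L,X}\otimes1_L=c_{L,X}c_{X,L}$ defines a natural automorphism $\omega_{L,X}$ of $X\in\mathcal C$. The hexagon axioms give
$$\omega_{L,XY}=\omega_{L,X}\otimes\omega_{L,Y},\qquad \omega_{LL',X}=\omega_{L,X}\,\omega_{L',X}.$$
Thus $\omega_L=\omega_{L,B}$ is a central element of $\operatorname{Aut}(B)$, and it is multiplicative in $L$.

The maps $g\mapsto\operatorname{ad}_g$ and $\chi\mapsto\operatorname{co}_\chi$ are homomorphisms to $\operatorname{Aut}(B)$. The classical computation applies, because morphisms from or to $I$ pass through the braiding. Their images commute, since $\chi\operatorname{ad}_g=\chi$ and hence
$$\operatorname{ad}_g^{-1}\operatorname{co}_\chi\operatorname{ad}_g=\operatorname{co}_{\chi\operatorname{ad}_g}=\operatorname{co}_\chi.$$

Next we classify the objects of $\mathcal T$ whose underlying object $L$ is invertible. Since $-\otimes L$ is fully faithful, the action is $\chi\otimes1_L$ and the coaction is $g\otimes1_L$, for unique $\chi:B\to I$ and $g:I\to B$. The module and comodule axioms say that $\chi\in\operatorname{Ch}(B)$ and $g\in G(B)$.

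Call this object $L_{g,\chi}$. The triple $([L],g,\chi)$ is a complete isomorphism invariant, and
$$L_{g,\chi}\otimes L'_{g',\chi'}=(LL')_{gg',\chi*\chi'}.$$

Introduce the invertible morphisms
$$u_g=\nabla(g\otimes1),\quad v_g=\nabla(1\otimes g),\quad u^\chi=(\chi\otimes1)\Delta,\quad v^\chi=(1\otimes\chi)\Delta.$$
For $M=L_{g,\chi}$ and $\beta=\mathrm{id}$, the two crossings in $\ell$ compose to $\omega_L\otimes1_L$. We get
$$\ell=(u_g\,\alpha\,\omega_L\,u^\chi)\otimes1_L,\qquad r=(v_g\,v^\chi)\otimes1_L.$$
Now $u_g^{-1}v_g=\operatorname{ad}_{g^{-1}}$ and $v^\chi(u^\chi)^{-1}=\operatorname{co}_\chi$. Therefore
$$L_{g,\chi}\in\mathcal Y(\mathrm{id},\alpha)\iff\alpha=\Theta(L^{-1},g^{-1},\chi).\tag{5}$$
So $\Theta$ takes values in $\operatorname{Aut}^f(B)$, and Lemma 5.1 gives $\operatorname{Im}\Theta=\ker\Pi$.

By Lemma 3.2, an object of $\mathcal Y$ is invertible in $\mathcal Y$ exactly when it is invertible in $\mathcal C$. By (5), the map $L_{g,\chi}\mapsto(L^{-1},g^{-1},\chi)$ is therefore a bijection from $\operatorname{Pic}(\mathcal Y)$ onto $\ker\Theta$. Its first and third components are homomorphisms. Its second component is an antihomomorphism, and hence a homomorphism, because $\operatorname{Pic}(\mathcal Y)$ is abelian. ∎

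## 6. The image

The key step recovers $\alpha$ from an action and a coaction that are not assumed compatible.

**Proposition 6.1.** Let $M\in\mathcal T$ be faithfully projective, and suppose $A=E(M)$ lies in $\mathcal Y$. Then there is a unique bialgebra endomorphism $\alpha$ of $B$ with $M\in\mathcal Y(\mathrm{id},\alpha)$.

*Proof.* Applying (M1) in ${}_B\mathcal C$ and in $\mathcal C$ gives a cancellation rule:

> (∗) If $X,Y$ are modules, $f:X\to Y$ is a morphism of $\mathcal C$, and $1_M\otimes f$ is linear, then $f$ is linear.

*Step 1: a new action on every module.* Let $a:AM\to M$ be the canonical action, which is a morphism of $\mathcal T$. For a module $X$, naturality and (2) give
$$\sigma_{M,X}(a\otimes1)=(1\otimes a)(\sigma_{A,X}\otimes1)(1\otimes\sigma_{M,X}).$$
So $(1\otimes a)(\sigma_{A,X}\otimes1)$ is an $A$-action on $XM$, and $\sigma_{M,X}:MX\to XM$ is an isomorphism of $A$-modules in $\mathcal C$.

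Since $A\in\mathcal Y$, the map $\sigma_{A,X}$ is linear. Thus $XM$ is an $A$-module in ${}_B\mathcal C$. By (M1), there is a module $X'$ and an isomorphism $u:MX'\to XM$ of $A$-modules in ${}_B\mathcal C$. By (M1) in $\mathcal C$, we have $\sigma_{M,X}^{-1}u=1_M\otimes v$ for an isomorphism $v:X'\to X$ of $\mathcal C$.

Transport the action of $X'$ along $v$. This gives a module $\Phi X=(X,\mu'_X)$ such that
$$\sigma_{M,X}:M(\Phi X)\to XM\quad\text{is linear.}\tag{6}$$
By (∗), condition (6) determines $\mu'_X$ uniquely.

*Step 2: properties of $\Phi$.*

* A linear map $X\to Y$ is also linear as a map $\Phi X\to\Phi Y$. This follows from naturality of $\sigma$ and (∗).
* We have $\Phi(XY)=(\Phi X)(\Phi Y)$, by (2) and uniqueness.
* If $X$ is a trivial module, then $\Phi X=X$. Indeed, $\sigma_{M,X}=c_{M,X}$ is then linear by naturality of $c$.

*Step 3: reconstruction of $\alpha$.* Take the regular module $B$, and put $\alpha=\mu'_B(1\otimes\eta):B\to B$.

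Let $X$ be a module, and let $X_0$ be the same object with the trivial action. The map $\mu_X:BX_0\to X$ is linear. By Step 2, it is also linear as a map $(\Phi B)X_0\to\Phi X$. That is,
$$\mu'_X(1\otimes\mu_X)=\mu_X(\mu'_B\otimes1).$$
Precomposing with $1\otimes\eta\otimes1$ gives
$$\mu'_X=\mu_X(\alpha\otimes1).\tag{7}$$

In particular, $\nabla(\alpha\otimes1)$ is an action on $B$, so $\alpha$ is an algebra map. Precomposing the actions on $\Phi(BB)=(\Phi B)(\Phi B)$ with $1\otimes\eta\otimes\eta$ gives $\Delta\alpha=(\alpha\otimes\alpha)\Delta$. The equality $\Phi I=I$ gives $\varepsilon\alpha=\varepsilon$.

So $\alpha$ is a bialgebra endomorphism and $\Phi=\alpha^*$. By (6) and Lemma 3.1, $M\in\mathcal Y(\mathrm{id},\alpha)$. Any other such $\alpha$ also satisfies (7), by uniqueness in (6). Taking $X=B$ shows that $\alpha$ is unique. ∎

**Proof of Theorem (c).** For faithfully projective $P\in\mathcal Y$, Proposition 4.1 gives $A\#E(P)\cong PAP^\vee$. By (M2), the maps $\rho_{\rm mod}$ and $\rho_{\rm com}$ are therefore well defined on Brauer classes.

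*4 ⇒ 1.* This is the definition of $\Pi$.

*1 ⇒ 2.* The algebra $E(M)$ is Morita trivial in both categories, and these Morita classes depend only on the Brauer class.

*2 ⇒ 3.* By (M2), $A\cong E(P)$ in ${}_B\mathcal C$ and $A\cong E(Q)$ in ${}^B\mathcal C$, with $P$ and $Q$ faithfully projective. By (M3) in $\mathcal C$, there is an invertible $L$ with $Q\cong PL$ as $A$-modules.

Give $L$ the trivial $B$-action, and transport the $B$-action of $PL$ to $Q$. Then $Q\in\mathcal T$, and the action $a:AQ\to Q$ is both linear and colinear. The isomorphism $A\to E(Q)$ equals $(a\otimes1)(1\otimes\mathrm{coev})$, so it is an isomorphism in $\mathcal T$.

*3 ⇒ 4.* By Proposition 6.1, $M\in\mathcal Y(\mathrm{id},\alpha)$ for an endomorphism $\alpha$. By Proposition 4.1, $\alpha$ is invertible.

It remains to describe the fibres of $\rho$. Let $D$ be an algebra in $\mathcal Y$. For a module $X$, give $XD$ the right $D$-action $1\otimes\nabla_D$ and the left $D$-action $(1\otimes\nabla_D)(\sigma_{D,X}\otimes1)$. Both are linear, by Lemma 3.1.

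This defines a functor from ${}_B\mathcal C$ to $D$-bimodules in ${}_B\mathcal C$. It preserves coequalizers, and it is strong monoidal via $XD\otimes_DYD\cong XYD$. It sends an algebra $A$ to $A\#D$. It therefore sends an invertible $(A,A')$-bimodule to an invertible $(A\#D,A'\#D)$-bimodule. Hence, for all Brauer classes $x,y,z$,
$$\rho_{\rm mod}(x)=\rho_{\rm mod}(y)\implies\rho_{\rm mod}(xz)=\rho_{\rm mod}(yz).$$

For comodules, use the functor $V\mapsto DV$, with left action $\nabla_D\otimes1$ and right action $(\nabla_D\otimes1)(1\otimes\sigma_{V,D})$. These are colinear by Lemma 3.1, and the functor sends $A$ to $D\#A$. The same argument gives
$$\rho_{\rm com}(x)=\rho_{\rm com}(y)\implies\rho_{\rm com}(zx)=\rho_{\rm com}(zy).$$

Both implications are reversible, because $z$ is invertible. Consequently
$$\rho_{\rm mod}(x)=\rho_{\rm mod}(y)\iff\rho_{\rm mod}(xy^{-1})=\rho_{\rm mod}(1),$$
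$$\rho_{\rm com}(x^{-1})=\rho_{\rm com}(y^{-1})\iff\rho_{\rm com}(xy^{-1})=\rho_{\rm com}(1).$$
By the equivalence of conditions 1 and 2, $\rho(x)=\rho(y)$ holds exactly when $xy^{-1}\in\operatorname{Im}\Pi$. ∎

## 7. Consequences

Let $H$ be a Hopf algebra with bijective antipode over a field $k$. The braiding of ${}^H_H\mathcal{YD}$ is $c(v\otimes w)=v_{-1}\cdot w\otimes v_0$. A finite-dimensional Hopf algebra in this category has bijective antipode [T].

### 7.1. Comparison with Femić's theorem

Under (S), every $\omega_L$ is the identity. The factor $\operatorname{Pic}(\mathcal C)$ then cancels from the first two terms of the sequence in (b). What remains is [F, Theorem 5.1], using the descriptions of $G(D(B))$ and $G(D(B)^*)$ in [F, §3.1]. The same cancellation for modules over a commutative ring gives (1).

**Proposition 7.1.** If $B\in{}^H_H\mathcal{YD}$ satisfies (S), then $H$ acts and coacts trivially on $B$. Hence $B$ is an ordinary Hopf algebra, and $B\rtimes H=B\otimes H$.

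*Proof.* Take $M=H$ with the regular action and the coaction $h\mapsto h_1S(h_3)\otimes h_2$. Then
$$c_{B,M}c_{M,B}(1\otimes b)=b_{-1}\otimes b_0.$$
So (S) forces the coaction on $B$ to be trivial.

Now take $M=H$ with the adjoint action and the coaction $\Delta$. Then
$$c_{B,M}c_{M,B}(h\otimes b)=h_2\otimes h_1\cdot b.$$
Equating this with $h\otimes b$ and applying $\varepsilon\otimes1$ gives $h\cdot b=\varepsilon(h)b$. ∎

### 7.2. Radford biproducts and Nichols algebras

Let $P(H)$ be the group of pairs $(a,\xi)\in G(H)\times\operatorname{Ch}(H)$ such that
$$\xi(h_1)\,a\,h_2=h_1\,a\,\xi(h_2)\quad\text{for all }h\in H.$$
These pairs classify the one-dimensional Yetter–Drinfeld modules. So $P(H)=\operatorname{Pic}({}^H_H\mathcal{YD})$, and the formula for the braiding gives
$$\omega_{(a,\xi)}(b)=\xi(b_{-1})\,a\cdot b_0.$$

**Corollary 7.2.** For every finite-dimensional Hopf algebra $B$ in $\mathcal C={}^H_H\mathcal{YD}$, there is an exact sequence
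$$1\to P(B\rtimes H)\to P(H)\times G(B)\times\operatorname{Ch}(B)\to\operatorname{Aut}(B)\to\operatorname{BQ}(k;B\rtimes H),$$
where $G(B)$, $\operatorname{Ch}(B)$ and $\operatorname{Aut}(B)$ are taken in $\mathcal C$. If $B$ is the Nichols algebra of $V$, then
$$\operatorname{Im}\Pi\cong\operatorname{Aut}_{\mathcal C}(V)\big/\{\,v\mapsto\xi(v_{-1})\,a\cdot v_0:(a,\xi)\in P(H)\,\}.$$

*Proof.* Apply the Theorem and the braided isomorphism ${}^B_B\mathcal{YD}(\mathcal C)\cong{}^{B\rtimes H}_{B\rtimes H}\mathcal{YD}$ of [B, Proposition 4.2.3].

A finite-dimensional Nichols algebra is connected and has a nilpotent augmentation ideal. So $G(B)$ and $\operatorname{Ch}(B)$ are trivial. It is functorial in $V$ and generated by its space of primitive elements, which is $V$. So $\operatorname{Aut}(B)=\operatorname{Aut}_{\mathcal C}(V)$. ∎

**Example 7.3 (the Picard term is necessary).** Let $\operatorname{char}k\ne2$, and let $H=k\langle g\rangle$ be a cyclic group algebra. Let $V$ have dimension $n\ge1$ and be homogeneous of degree $g$, with $g$ acting by $-1$. Then $B=\Lambda V$ and $\operatorname{Aut}(B)=GL_n(k)$.

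Here $c_{B,B}^2=\mathrm{id}$, and both $G(B)$ and $\operatorname{Ch}(B)$ are trivial. The sequence of [F], taken without (S), would make $\Pi$ injective. In fact $\ker\Pi$ consists of the scalars $\pm\xi(g)$, where $\xi$ runs over the characters of $\langle g\rangle$.

* If $g$ has order $2$, the image is $GL_n(k)/\{\pm1\}$, in agreement with [VZ2].
* If $g$ has infinite order, the kernel is all of $k^\times$. We obtain an embedding
$$PGL_n(k)\hookrightarrow\operatorname{BQ}(k;\Lambda V\rtimes k\mathbb Z).$$

**Example 7.4 (the family of [F, §6.1]).** Let $\zeta\in k$ be a primitive $2m$-th root of unity, and let $d_1,\dots,d_n$ be odd. Let $H$ be generated by a group-like $g$ of order $2m$ and by anticommuting square-zero elements $x_1,\dots,x_{n-1}$, with
$$gx_i=\zeta^{d_i}x_ig,\qquad \Delta x_i=1\otimes x_i+x_i\otimes g^m.$$
Let $B=k[x]/(x^2)$, with $x$ primitive, $g\cdot x=\zeta^{d_n}x$, $x_i\cdot x=0$ and $\delta(x)=g^m\otimes x$.

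Consider a pair $(g^s,\xi)$ with $\xi(g)=\zeta^t$. Checking on generators, it lies in $P(H)$ exactly when $\zeta^{sd_i}=(-1)^t$ for all $i<n$. Hence, inside $\operatorname{Aut}(B)=k^\times$,
$$\ker\Pi=\{(-1)^t\zeta^{sd_n}: s,t\in\mathbb Z,\ \zeta^{sd_i}=(-1)^t\text{ for all }i<n\}.$$

For $n=1$ this group contains $-1$. This corrects the claim in §6.1 of the arXiv version of [F] that $\Pi$ is injective for the whole family. There, (S) is checked only on objects that come from $H$-modules through an $R$-matrix.

### 7.3. Ordinary Hopf algebras of any dimension

Take $\mathcal C$ to be the category of vector spaces and $B=H$. Up to left–right conventions, $\operatorname{Im}\Pi$ is the group $\operatorname{BA}(k,H)$ of [PV]. Parts (b) and (c) give the following.

**Corollary 7.5.** An $H$-Azumaya algebra has its class in $\operatorname{BA}(k,H)$ if and only if it is quasi-elementary. Moreover,
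$$\operatorname{BA}(k,H)\cong\operatorname{Aut}^f(H)\big/\{\operatorname{ad}_g\operatorname{co}_\chi: g\in G(H),\ \chi\in\operatorname{Ch}(H)\}.$$

For example, let $H=k\Gamma$ for an arbitrary group $\Gamma$. An object of $\mathcal Y(\mathrm{id},\alpha)$ is a $\Gamma$-graded $\Gamma$-module with $hM_g\subseteq M_{hg\alpha(h)^{-1}}$. A nonzero finite-dimensional one exists exactly when the action $g\mapsto hg\alpha(h)^{-1}$ has a finite orbit. The stabilizer of $g$ is $\{h:\alpha(h)=g^{-1}hg\}$, and every $\operatorname{co}_\chi$ is trivial. Therefore
$$\operatorname{BA}(k,k\Gamma)\cong\frac{\{\alpha\in\operatorname{Aut}\Gamma:\alpha\text{ agrees with an inner automorphism on a subgroup of finite index}\}}{\operatorname{Inn}\Gamma}.$$
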